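\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}

\title{An Integer Version of Pebody's Compatibility Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
To settle a conjecture of Kleinberg, Sawin and Speyer, Pebody showed that three decreasing distributions on $\{0,\ldots,s\}$ whose means add up to $s$ can be coupled to have constant sum. Versions for any number of variables are known. All of them allow the coupling to use fractional weights.

We prove an exact matching theorem. Take $k$ multisets of $N$ non-negative integers, in each of which the multiplicities fall by at least $k-1$ from one value to the next, up to the largest value. They can be matched into $N$ transversal $k$-tuples of sum $s$ if and only if their elements add up to $sN$ and none exceeds $s$. With no condition on the total or the largest element, there is a single matching whose sums are least in convex order, even among fractional couplings, and we give a formula for their distribution.

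Pebody's theorem and its $k$-variable form follow by taking limits. We conjecture, but do not prove, that non-increasing multiplicities are enough.
\end{abstract}

\section{Introduction and Definitions}
Kleinberg, Sawin and Speyer~\cite{KSS} showed that, for prime powers $p$, the bound of Ellenberg and Gijswijt~\cite{EG} gives the true exponential growth rate of tri-coloured sum-free sets in $\mathbb{Z}_p^n$. Their construction needs three copies of a truncated geometric distribution to be coupled with constant sum. Such a coupling was found by Norin~\cite{Norin} and by Pebody~\cite{Pebody}, who proved more.

A distribution $\pi$ on the non-negative integers is \emph{decreasing} if $\pi(\ell)\ge\pi(\ell+1)$ for all $\ell$. Distributions $\pi_1,\ldots,\pi_k$ are \emph{compatible} if they have a coupling $(X_1,\ldots,X_k)$ whose sum is constant.

\begin{thm}[Pebody]\label{T:pebody}
Any three decreasing distributions on $\{0,\ldots,s\}$ whose means add up to $s$ are compatible.
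\end{thm}

The passage to more variables is known. Lov\'asz and Sauermann~\cite{LS} handled $k$ copies of the relevant geometric distribution. Much earlier, Mauch~\cite{Mauch} had characterised the $k$-tuples of decreasing distributions on $\{0,\ldots,s\}$ that have a coupling with sum $s$. For decreasing densities on the real line, Wang and Wang~\cite{WW} characterised compatibility, which they call joint mixability. Jakobsons, Han and Wang~\cite{JHW}, following Bernard, Jiang and Wang~\cite{BJW}, found the sum that is least in convex order for such densities.

These results concern real weights, and we shall ask for whole numbers. An \emph{array} is an $N\times k$ matrix of non-negative integers, with $k\ge2$. A \emph{rearrangement} of it is obtained by permuting each column separately. Write $m_j(\ell)$ for the number of entries equal to $\ell$ in column $j$, and $\pi_j=m_j/N$.

Compatibility of the $\pi_j$ says that, after each row is repeated $D$ times for some unspecified $D$, the array has a rearrangement with equal row sums. Deciding whether one can take $D=1$ is one of the motivating questions in Wang's survey~\cite{Wang}. It is strongly NP-complete even for $k=3$; see Haus~\cite{Haus}, who solves it for $0$--$1$ arrays and for certain arrays of consecutive integers.

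Call an array \emph{steep} if
\[
m_j(\ell)\ge m_j(\ell+1)+k-1\qquad\text{whenever }m_j(\ell+1)>0 .
\]
The required drop does not depend on $N$ or on the size of the entries, and for three columns it is $2$. Our main result is this.

\begin{thm}\label{T:main}
A steep array has a rearrangement in which every row sums to the integer $s$ if and only if its entries add up to $sN$ and none of them exceeds $s$.
\end{thm}

In particular, $D=k-1$ always suffices when the non-zero multiplicities are strictly decreasing and the two obvious conditions hold.

We can also say exactly how close to equal the row sums can be made when those conditions fail. Write $|x|$ for the sum of the coordinates of a vector $x$, and $t_+=\max(t,0)$. Given an integer $s\ge0$ and a vector $z$ of $k$ non-negative integers with $|z|\le s$, put
\begin{equation}\label{E:w}
w_j=s-\sum_{i\ne j}z_i,\qquad
g_{s,z}(x)=\sum_{j=1}^k\bigl((x_j-w_j)_+-(z_j-x_j)_+\bigr).
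\end{equation}
Define
\[
L_s=\max_z\ \E\,g_{s,z}(X_1,\ldots,X_k),
\]
where $X_j$ has distribution $\pi_j$. This depends only on the $\pi_j$. We shall see that every coupling satisfies $\E(X_1+\cdots+X_k-s)_+\ge L_s$.

\begin{thm}\label{T:convex}
Every steep array has a rearrangement whose rows $x$ satisfy
\[
\frac1N\sum_x(|x|-s)_+=L_s\qquad\text{for all integers }s\ge0 .
\]
\end{thm}

A convex function on the non-negative integers is an affine function plus a non-negative combination of the functions $(t-s)_+$. So this one rearrangement minimises the average of every convex function of the row sum, and no fractional coupling does better. Taking limits gives the following.

\begin{cor}\label{C:fractional}
Any $k\ge2$ finitely supported decreasing distributions have a coupling with
\[
\E(X_1+\cdots+X_k-s)_+=L_s\qquad\text{for all integers }s\ge0 .
\]
If they are supported on $\{0,\ldots,s\}$ and their means add up to $s$, then the sum is constant.
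\end{cor}

The first part is a discrete counterpart of the theorem in~\cite{JHW}. The second is the known $k$-variable form of Theorem~\ref{T:pebody}, which we do not assume. None of this changes the known bounds for sum-free sets.

The statement one would most like to have is the following, and we have not been able to prove it.

\begin{conj}\label{C:conj}
Theorem~\ref{T:main} holds for every array in which $\pi_1,\ldots,\pi_k$ are decreasing.
\end{conj}

A separate rounding argument gives one further case, with a drop of $1$.

\begin{thm}\label{T:three}
Let $k=3$. Suppose that the entries are at most $s$ and add up to $sN$, and that $m_j(0)>m_j(1)>\cdots>m_j(s)>0$ for each $j$. Then some rearrangement has all row sums equal to $s$.
\end{thm}

The shape of the optimal rows in Section~\ref{S:rows} is the one familiar from~\cite{BJW,JHW}, and lower bounds from piecewise linear test functions go back to Embrechts and Puccetti~\cite{EP}. The main work is to reach that shape in whole numbers. We do so by an augmenting path argument with nested stages, in the general spirit of Haxell's alternating trees~\cite{Haxell}.

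\section{Central and Outer Rows}\label{S:rows}
Fix $s$ and $z$ as in~\eqref{E:w}, so that $w_j-z_j=s-|z|\ge0$ for every $j$. Inequalities between vectors are meant coordinatewise. Call a vector $x$
\begin{itemize}
\item \emph{central} if $x\ge z$ and $|x|\le s$;
\item \emph{outer} if $|x|\ge s$ and there is a $j$ such that $x_i\le z_i$ for all $i\ne j$.
\end{itemize}
A central vector has $x\le w$. An outer vector has $x_j\ge w_j$ for its special index $j$.

\begin{lem}\label{L:bound}
For every $x$ we have $g_{s,z}(x)\le(|x|-s)_+$, with equality if $x$ is central or outer. Hence every coupling satisfies $\E(X_1+\cdots+X_k-s)_+\ge L_s\ge0$.
\end{lem}

\begin{proof}
If $x\le w$ then $g_{s,z}(x)\le0$. Otherwise $(x_j-w_j)_+=(x_j-z_j)_+-(s-|z|)$ for some $j$, while $(x_i-w_i)_+\le(x_i-z_i)_+$ for all $i$. Therefore
\[
g_{s,z}(x)\le|x|-|z|-(s-|z|)=|x|-s.
\]
For a central $x$ both sides of the claimed inequality vanish. For an outer $x$ we have
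\[
g_{s,z}(x)=x_j-w_j-\sum_{i\ne j}(z_i-x_i)=|x|-s.
\]
Finally, $L_s\ge0$ because we may take $z=0$.
\end{proof}

\begin{lem}\label{L:noheavy}
Suppose that an array has $\pi_1,\ldots,\pi_k$ decreasing and no entry greater than $s$. If, for some $z$ with $|z|<s$, every row is central or outer, then every row sum is at most $s$.
\end{lem}

\begin{proof}
We have $z_j<w_j\le s$. Define
\[
h_j(\ell)=\begin{cases}
\ell-z_j/2&\text{if }0\le\ell\le z_j,\\
0&\text{if }z_j<\ell<w_j,\\
\ell-(w_j+s)/2&\text{if }w_j\le\ell\le s.
\end{cases}
\]
Pair each value in $[0,z_j]$, and each value in $[w_j,s]$, with its reflection in the midpoint of that interval. As $m_j$ is non-increasing, this shows that $\sum_\ell m_j(\ell)h_j(\ell)\le0$.

An outer row with special index $j$ has
\[
\sum_ih_i(x_i)=|x|-\frac12\Bigl(\sum_{i\ne j}z_i+w_j+s\Bigr)=|x|-s.
\]
A central row that is not outer has $z_i\le x_i<w_i$ for all $i$, so $\sum_ih_i(x_i)\ge0$. In both cases $\sum_ih_i(x_i)\ge(|x|-s)_+$. Adding over the rows gives $\sum_x(|x|-s)_+\le0$.
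\end{proof}

\section{The Freezing Step}
Fix an integer $s\ge0$. A row is \emph{heavy} if its sum is greater than $s$, and \emph{light} if its sum is less than $s$. The \emph{$s$-excess} of an array is $\sum_x(|x|-s)_+$.

An \emph{$s$-move}, or simply a move, exchanges an entry $\ell+1$ of a heavy row with an entry $\ell$ in the same column of another row, called the \emph{receiver}. Rows keep their identities during moves, and we use the same letter for a row and for its current entries. This section and the next prove the following.

\begin{prop}\label{P:key}
From any steep array, some sequence of $s$-moves leads to an array in which either no row is light, or every row is central or outer for a single $z$ with $|z|<s$.
\end{prop}

Among the arrays reachable by moves, choose $A$ with the least $s$-excess. A move lowers the $s$-excess if its receiver is light, and preserves it otherwise. So in any sequence of moves from $A$, no receiver is light. Consequently light rows never change, no other row becomes light, and every receiver becomes or remains heavy. We may assume that $A$ has a light row.

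A \emph{stage} consists of an array $B$ reachable from $A$, together with a set of \emph{frozen} rows, each of sum $s$. Let $\K$ be the set of arrays reachable from $B$ by moves that involve no frozen row.

A \emph{line} is a pair $(j,\ell)$ consisting of a column and a value, and a row $x$ \emph{lies on} it if $x_j=\ell$. The line $(j,\ell)$ is \emph{open} if, in some array of $\K$, a heavy row has the entry $\ell+1$ in column $j$. Let $z_j$ be the least $\ell\ge0$ for which $(j,\ell)$ is not open.

A light row lies on no open line, since otherwise it could be a receiver. Thus every light row $v$ satisfies $v\ge z$. In particular $|z|<s$, and light rows are central. Define $w$ by~\eqref{E:w}.

Call a row $x$ \emph{bad} if there are distinct columns $j$ and $i$ with
\begin{equation}\label{E:bad}
x_j>z_j\qquad\text{and}\qquad x_i\ge w_i .
\end{equation}
A central row is never bad, because $x\ge z$ and~\eqref{E:bad} together give $|x|>s$.

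\begin{lem}\label{L:freeze}
There is a stage at which no array of $\K$ has a bad row, and at which:
\begin{enumerate}
\item[(F1)] every frozen row is central;
\item[(F2)] every frozen row is assigned to one of its $k$ lines, and its other lines are not open;
\item[(F3)] at most $k-1$ frozen rows are assigned to any one line.
\end{enumerate}
\end{lem}

\begin{proof}
Start with $B=A$ and no frozen rows. We freeze one row at a time, keeping (F1)--(F3) true.

Suppose that some array of $\K$ has a bad row. Among all choices of an array $C\in\K$, a row $x$ of $C$ and columns $j,i$ satisfying~\eqref{E:bad}, take one with $x_j$ as small as possible and, subject to this, with $x_i$ as large as possible. Write $b=x_j$. The row $x$ is not central, so it is neither light nor frozen.

We first show that
\begin{quote}
$(*)$\quad in no array of $\K$ is the row $x$ heavy with entry $b$ in column $j$ and entry at least $w_i$ in column $i$.
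\end{quote}
Suppose there were such an array. Then $(j,b-1)$ would be open. Since $b-1\ge z_j$ and $(j,z_j)$ is not open, we would have $b-1>z_j$. By steepness at least $k$ rows lie on $(j,b-1)$, and by (F2) and (F3) at most $k-1$ of them are frozen. A move in column $j$ from $x$ to an unfrozen one would leave $x$ bad with entry $b-1$ in column $j$. This contradicts the choice of $b$, and proves $(*)$.

By $(*)$, the row $x$ is not heavy in $C$, so its sum there is $s$. Form the next stage by replacing $B$ with $C$, freezing $x$, and assigning $x$ to the line $(j,b)$. The set $\K$ can only shrink. So can the set of open lines, and $z$ can only decrease. Thus (F1) and (F2) remain true for the rows frozen earlier.

Suppose that a line $(l,x_l)$ with $l\ne j$ were open at the new stage. From an array witnessing this, we could make a move in column $l$ with receiver $x$. The resulting array would belong to the old $\K$ and contradict $(*)$. So (F2) holds for $x$. It follows that $x_l$ is at least the new $z_l$ for every $l\ne j$. Also $b$ exceeds the old $z_j$, and hence the new one. So (F1) holds for $x$.

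For (F3), it is enough to show that two rows assigned to the same line $(j,b)$ were chosen with different columns $i$. Suppose that $x$, and later $y$, were chosen with the same $j$, $b$ and $i$. Let $z,w$ belong to the stage at which $x$ was chosen, and $z',w'$ to the stage at which $y$ was chosen. We have $x\ge z'$ by (F1), and $x_j>z_j\ge z'_j$. Therefore
\[
y_i\ge w'_i=s-\sum_{l\ne i}z'_l>s-\sum_{l\ne i}x_l=x_i\ge w_i .
\]
Since also $y_j=b>z_j$, the row $y$ was already a candidate when $x$ was chosen, and a better one. This contradiction proves (F3).

There are only $N$ rows to freeze, so the process ends at a stage with no bad rows.
\end{proof}

\section{The Counting Step}
From now on we work at the stage given by Lemma~\ref{L:freeze}. Call an entry $x_j$ \emph{middle} if $z_j<x_j<w_j$. In any array of $\K$,
\begin{quote}
(M)\quad a row that has a middle entry and is not light has a second middle entry.
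\end{quote}
Indeed, $|x|\ge s$ and $x_j<w_j$ force $x_i>z_i$ for some $i\ne j$. Then $x_i<w_i$, because $x_j>z_j$ and $x$ is not bad.

\begin{lem}\label{L:count}
In no array of $\K$ does a heavy row have a middle entry.
\end{lem}

\begin{proof}
Suppose that $u$ is such a row in $C\in\K$. All entries below refer to $C$ unless we say otherwise. If $x_i$ is a middle entry of a row $x$, call the line $(i,x_i-1)$ the \emph{exit} of $x$ in column $i$.

We build a list of rows and a set $G$ of lines. At first the list contains only $u$, and $G$ consists of the exits of $u$. Then we repeat the following step for as long as possible.
\begin{quote}
Find an unlisted, unfrozen row $x$ and a column $j$ such that $(j,x_j)\in G$ and some exit of $x$ in another column is not in $G$. List $x$, call $j$ its \emph{entrance column}, and add to $G$ all exits of $x$ in columns other than $j$.
\end{quote}
Each listed row, including $u$, adds at least one new line to $G$. Choose one such line and call it the row's \emph{private} line.

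We claim that each listed row can be made heavy by moves involving only itself and rows listed before it, without changing its entries outside its entrance column. For $u$ no moves are needed. If $x$ has entrance column $j$, then $(j,x_j)$ was added by an earlier row $y$ for which $j$ is not an entrance column. By induction we can make $y$ heavy without changing $y_j=x_j+1$ and without touching $x$. A move from $y$ to $x$ in column $j$ proves the claim.

It follows that every line of $G$ is open. Hence no light row lies on a line of $G$. Also $(j,z_j)\notin G$, so whenever $(j,\ell)\in G$, both $\ell$ and $\ell+1$ are middle values for column $j$.

Split $G$ into maximal \emph{runs} $(j,b),(j,b+1),\ldots,(j,t-1)$, and let $r$ be the number of runs. Call $(j,b)$ the \emph{bottom} of the run, and call $(j,t)$, which is not in $G$, its \emph{top}. The \emph{score} of a row is the number of bottoms on which it lies minus the number of tops on which it lies. Since the lines of $G$ are open, steepness applies along each run, and the total score is
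\begin{equation}\label{E:score}
\sum_{\text{runs}}\bigl(m_j(b)-m_j(t)\bigr)\ge(k-1)|G| .
\end{equation}
We now bound the total score from above.

\emph{Rows that are neither listed nor frozen.} Suppose that such a row $x$ lies on a bottom in column $j$. Then $x_j$ is middle and $x$ is not light, so by (M) it has another middle entry. Let $x_i$ be any other middle entry. Its exit is in $G$, or else $x$ could have been listed with entrance column $j$. The line $(i,x_i)$ is not in $G$, or else $x$ could have been listed with entrance column $i$, since its exit in column $j$ is not in $G$. So $(i,x_i)$ is a top. Thus $x$ lies on exactly one bottom and at least one top. Every row of this kind therefore has score at most $0$.

\emph{Listed rows.} All exits of a listed row outside its entrance column belong to $G$. So $u$ lies on no bottom, and every other listed row lies on at most one. If the private line of a listed row is the last line of its run, then the row lies on the top of that run. Private lines are distinct, and only $|G|-r$ lines of $G$ are not last in their runs. Hence the listed rows have total score at most $|G|-r-1$.

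\emph{Frozen rows.} Bottoms are open, so by (F2) and (F3) at most $k-1$ frozen rows lie on each. The frozen rows have total score at most $(k-1)r$.

As $r\le|G|$, the total score is at most
\[
|G|+(k-2)r-1\le(k-1)|G|-1,
\]
contradicting~\eqref{E:score}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:key}]
We show that every row of the array $B$ of our stage is central or outer. Suppose that $x$ is neither. Since $x$ is not central, it is neither light nor frozen. Since it is not outer, at least two of its entries exceed the corresponding entries of $z$.

We can make $x$ heavy, within $\K$, without lowering any of its entries. This is clear if $x$ is already heavy. Otherwise $|x|=s$, and as $x$ is not central we have $x_l<z_l$ for some $l$. The line $(l,x_l)$ is then open. Follow a sequence of moves from $B$ to an array witnessing this. If none of these moves involves $x$, append a move in column $l$ with receiver $x$. Stop after the first move that involves $x$. Until that move $x$ has sum $s$, so it is the receiver, and it becomes heavy.

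We now have an array of $\K$ with a heavy row in which two entries exceed those of $z$. The row is not bad, so both entries are middle. This contradicts Lemma~\ref{L:count}.
\end{proof}

\section{Collecting the pieces}
Proposition~\ref{P:key} and Lemma~\ref{L:noheavy} together show that
\begin{quote}
$(\dagger)$\quad a steep array with no entry greater than $s$ has a rearrangement with no light row or with no heavy row.
\end{quote}

\begin{proof}[Proof of Theorem~\ref{T:main}]
The two conditions are plainly necessary. If they hold, take the rearrangement given by $(\dagger)$. Its row sums have average $s$ and all lie on one side of $s$, so they all equal $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:convex}]
The array produced by Proposition~\ref{P:key} has $s$-excess $NL_s$. In the second alternative this follows from Lemma~\ref{L:bound}. In the first, take any $z$ with $|z|=s$, for which $g_{s,z}(x)=|x|-s$, and use the lower bound in the same lemma.

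If $t\le s$, an $s$-move cannot increase the $t$-excess: the contribution of the heavy row falls by one, and that of the receiver rises by at most one. Let $M$ be the sum of the column maxima, and apply Proposition~\ref{P:key} for $s=0,1,\ldots,M$ in turn. Each step brings one excess down to its lower bound and keeps the earlier ones there. For $s>M$ the $s$-excess is zero, and so is $L_s$ by Lemma~\ref{L:bound}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:fractional}]
Let the distributions be supported on $\{0,\ldots,a\}$. For each $n$, form an array with $N=n+(k-1)\binom{a+2}{2}$ rows by setting
\[
m_j(\ell)=\lfloor n\pi_j(\ell)\rfloor+(k-1)(a+1-\ell)\qquad(1\le\ell\le a)
\]
and filling the rest of each column with zeros. Then $m_j(0)\ge n\pi_j(0)+(k-1)(a+1)$, so the array is steep. Moreover $m_j/N\to\pi_j$ as $n\to\infty$.

A uniformly random row of the rearrangement in Theorem~\ref{T:convex} gives a distribution on $\{0,\ldots,a\}^k$. Pass to a convergent subsequence. Each $L_s$ is a maximum of finitely many linear functions of the marginals, so the limit is the required coupling.

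For the last assertion take $a=s$. By $(\dagger)$ and Lemma~\ref{L:bound}, each approximating array has $L_s\le(\bar s-s)_+$, where $\bar s$ is its average row sum. In the limit $\bar s\to s$, so $L_s=0$. The sum is then at most $s$ and has mean $s$, so it is constant.
\end{proof}

For Theorem~\ref{T:three} we use a standard consequence of the integrality of network flows. If a real matrix has integer row and column sums, then each entry can be rounded up or down to an integer without changing those sums.

\begin{proof}[Proof of Theorem~\ref{T:three}]
Let $T$ be the set of triples of non-negative integers with sum $s$. Exactly $s+1-\ell$ of them lie on the line $(j,\ell)$. The differences $m_j(\ell)-(s+1-\ell)$ are non-negative and non-increasing for $0\le\ell\le s$. They describe three columns of length $N-|T|$ whose entries add up to $s(N-|T|)$. Apply Corollary~\ref{C:fractional} to these columns, if they are non-empty, and add $1$ at each point of $T$. This gives a function $\mu:T\to[1,\infty)$ whose sum over each line $(j,\ell)$ is $m_j(\ell)$.

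Regard $\mu$ as a measure. For $a\ge1$, $b\ge0$ and $a+b\le s$, put
\[
P(a,b)=\mu(x_3=s-a-b,\ x_1<a),
\]
and put $P(a,b)=0$ if $a+b>s$. For $1\le a\le s$ and $0\le b<s$ we have
\begin{equation}\label{E:sums}
\sum_{b'}P(a,b')=\mu(x_1<a)-\mu(x_3>s-a),\qquad
\sum_{a'}P(a',b)=\mu(x_2>b).
\end{equation}
These are integers, so we may round $P$ to an integer matrix $P'$ with the same row and column sums.

The entries of $P$ are the partial sums of $\mu$ along the lines $x_3=c$. Let $\mu'$ be the integer-valued function on $T$ whose corresponding partial sums are given by $P'$, and whose total on the line $x_3=c$ is $m_3(c)$. Each value of $\mu'$ is a difference of two consecutive partial sums, so $\mu'>\mu-2\ge-1$. Hence $\mu'\ge0$.

The identities~\eqref{E:sums} also hold for $P'$ and $\mu'$. They show that $\mu'$ has the same sums as $\mu$ over the lines of the first two columns. Taking $\mu'(x)$ copies of each $x\in T$ gives the required rearrangement.
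\end{proof}

\end{document}
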